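\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\mis}{\textsc{Max Independent Set}\xspace}
\newcommand{\smis}{\textsc{MIS}\xspace}
\newcommand{\Oh}{\mathcal O}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title{A Short Proof of the Tight Inapproximability of\\ Max Independent Set in Triangle-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  In $n$-vertex triangle-free graphs, \mis is easy to approximate within a factor of~$n^{\frac12}$.
  Bonnet [arXiv '26] proved that the exponent cannot be lowered unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
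  His reduction runs the Moser--Tardos algorithm on a blow-up of a hard instance, and its analysis relies on a theorem of Haeupler, Saha, and Srinivasan.

  We give a one-page proof with no blow-up, no local lemma, and no concentration inequality.
  We keep each edge of the hard instance with probability $\Theta(n^{-\frac12})$ and then, as long as there is a triangle, delete its three edges.
  The analysis consists of two union bounds and Tur\'an's theorem.

  The same argument yields Bonnet's extension to graphs excluding a finite family of subgraphs, with the same exponent.
\end{abstract}

\section{Introduction}\label{sec:intro}

In \mis (\smis), one is given a graph and looks for as many pairwise nonadjacent vertices as possible.
By results of H{\aa}stad~\cite{Hastad96} and Zuckerman~\cite{Zuckerman07}, achieving ratio $n^{1-\varepsilon}$ on all $n$-vertex graphs is NP-hard for each fixed $\varepsilon>0$.

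Forbidding triangles makes ratio $n^{\frac12}$ attainable: either some neighborhood is an independent set with at least $n^{\frac12}$ vertices, or all degrees are small and the greedy algorithm does the job.
Bonnet, Thomass\'e, Tran, and Watrigant~\cite{Bonnet20} ruled out ratio $n^{\frac14-\varepsilon}$, assuming $\mathrm{NP}\not\subseteq\mathrm{BPP}$.
Recently, Bonnet~\cite{Bonnet26} obtained the optimal exponent.

\begin{theorem}[Bonnet~\cite{Bonnet26}]\label{thm:main}
  Let $\varepsilon>0$.
  If \smis can be $n^{\frac12-\varepsilon}$-approximated in polynomial time on $n$-vertex triangle-free graphs, then $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{theorem}

The proof in~\cite{Bonnet26}, which is the only earlier one we know of, blows up a hard instance, samples the edges of the blow-up, and resamples triangles until none remains.
It uses the Moser--Tardos theorem~\cite{Moser10} to bound the expected running time, a theorem of Haeupler, Saha, and Srinivasan~\cite{Haeupler11} to control the output distribution, and the Motzkin--Straus theorem~\cite{Motzkin65} to count edges in the blow-up.
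The process is then truncated to run in worst-case polynomial time.

This note gives a simpler proof.
We sample the edges of the hard instance~$H$ itself, with probability $p=\Theta(n^{-\frac12})$, and repeatedly delete \emph{all three} edges of a triangle.
The result is a triangle-free spanning subgraph~$G$ of~$H$, so the running time and the inequality $\alpha(G)\geq\alpha(H)$ need no analysis.
The point of deleting all three edges is that the deleted triangles are edge-disjoint.
A union bound over the possible sets of deleted triangles can then be summed by the binomial theorem, and shows that $m$ given edges of~$H$ are all absent from~$G$ with probability at most $\exp(-pm/2)$.
This computation (Lemma~\ref{lem:miss}) replaces both~\cite{Moser10} and~\cite{Haeupler11}.
Tur\'an's theorem and a second union bound give $\alpha(G)=\Oh(\alpha(H)\sqrt n\log n)$ with high probability.
The only result we use without proof is the hardness of \smis in general graphs.

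\medskip

Several of the ideas come from earlier work.
We retain the plan of~\cite{Bonnet26}: sparsify at random, bound the probability that a fixed set becomes independent, and take a union bound.
Deleting a maximal family of edge-disjoint copies of a forbidden graph is due to Krivelevich~\cite{Krivelevich95}, who applied it to $G(n,p)$ to bound Ramsey numbers.
His analysis compares the number of sampled edges in a set with the number of deleted ones, using a large-deviation inequality for each.
Our union bound over disjoint families is the idea behind the Erd\H{o}s--Tetali lemma~\cite{Erdos90}; by also recording which edges are \emph{not} sampled, we avoid the two tail estimates.
Bennett, Reichman, and Shinkar~\cite{Bennett16} already combined Tur\'an's theorem with a union bound to show that \smis stays hard on a random subgraph of a hard instance, with no subgraph forbidden.
Finally, Guo and Warnke~\cite{Guo20} construct pseudorandom triangle-free subgraphs of a given host graph by a much more involved semi-random method.

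\medskip

Our proof also covers the second theorem of~\cite{Bonnet26}.
Let $\mathcal F$ be a nonempty finite family of graphs, none of which is a forest.
Call a graph \emph{$\mathcal F$-subgraph-free} if none of its subgraphs, induced or not, is isomorphic to a member of~$\mathcal F$.
Following~\cite{Bonnet26}, define
\[
  \mu(\mathcal F):=1-\max_{K\in\mathcal F}\ \min_{\substack{U\subseteq V(K)\\ K[U]\text{ is not a forest}}}\frac{\abs{U}-2}{\abs{E(K[U])}-1}.
\]

\begin{theorem}[Bonnet~\cite{Bonnet26}]\label{thm:generalization}
  Let $\mathcal F$ be as above and let $\varepsilon>0$.
  If \smis can be $n^{\mu(\mathcal F)-\varepsilon}$-approximated in polynomial time on $n$-vertex $\mathcal F$-subgraph-free graphs, then $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{theorem}

Theorem~\ref{thm:main} is the case $\mathcal F=\{K_3\}$.
We prove it first, and treat the general case in Section~\ref{sec:generalization}.

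\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple.
We write $G[S]$ for the subgraph of~$G$ induced by $S\subseteq V(G)$, and $\alpha(G)$ for the maximum size of an independent set of~$G$.
We need Tur\'an's theorem in the following form, and include its textbook proof~\cite{Alon16}.

\begin{theorem}[Tur\'an]\label{thm:turan}
  A graph with $s\geq1$ vertices and average degree~$D$ has an independent set of size at least $s/(D+1)$.
\end{theorem}

\begin{proof}
  Order the vertices uniformly at random.
  Those that precede all their neighbors form an independent set of expected size $\sum_v 1/(\deg(v)+1)$, which is at least $s/(D+1)$ by convexity.
\end{proof}

We reduce from the same gap problem as~\cite{Bonnet26}.

\begin{theorem}[{Zuckerman~\cite[Theorem~1.1]{Zuckerman07}, gap form}]\label{thm:zuckerman}
  Fix $\delta\in(0,\frac12)$.
  Given an $n$-vertex graph~$H$ promised to satisfy either $\alpha(H)\geq n^{1-\delta}$ or $\alpha(H)\leq n^{\delta}$, deciding which holds is NP-hard.
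\end{theorem}

\section{Construction of the triangle-free subgraph}\label{sec:construction}

Let $H$ be a graph on $n\geq2$ vertices, and let $p$ be the largest power of~$\frac12$ such that $p\leq\frac{1}{4\sqrt n}$.
(The rounding only serves to make the sampling exact with fair coins.)
We build a graph~$G$ with vertex set $V(H)$ in two steps.
\begin{enumerate}
  \item \emph{Sample} each edge of~$H$ independently with probability~$p$, and discard the other edges.
  \item As long as the current graph has a triangle, pick one and \emph{delete} its three edges.
\end{enumerate}
Deletions create no triangle, so Step~2 can be done in one pass over the triples of vertices.

\begin{observation}\label{obs:construction}
  $G$ is a triangle-free spanning subgraph of~$H$, and is always built in time $\Oh(n^3)$.
  The triangles deleted in Step~2 are pairwise edge-disjoint.
\end{observation}

\section{Completeness and soundness}\label{sec:soundness}

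Removing edges preserves independent sets, which settles completeness.

\begin{observation}\label{obs:alpha-lb}
  $\alpha(G)\geq\alpha(H)$.
\end{observation}

For soundness, set $d:=\lceil 8p^{-1}\ln n\rceil=\Oh(\sqrt n\log n)$.

\begin{lemma}\label{lem:alpha-ub}
  With probability at least $1-\frac1n$, we have $\alpha(G)<(d+1)\,\alpha(H)$.
\end{lemma}

After Step~1, any $m$ given edges of~$H$ are all missing with probability $(1-p)^m\leq\exp(-pm)$.
We first show that Step~2 costs at most a factor of~$2$ in this exponent.

\begin{lemma}\label{lem:miss}
  For every set $M$ of $m$ edges of~$H$, we have $\Pr[M\cap E(G)=\varnothing]\leq\exp(-pm/2)$.
\end{lemma}

\begin{proof}
  Let $\mathcal T$ be the set of triangles of~$H$ with an edge in~$M$, so that $\abs{\mathcal T}\leq mn$.
  For each (possibly empty) family $\mathcal D\subseteq\mathcal T$ of pairwise edge-disjoint triangles, consider the event
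  \[
    B_{\mathcal D}:\quad\text{all edges of the members of $\mathcal D$ are sampled, and no other edge of $M$ is sampled.}
  \]
  If $M\cap E(G)=\varnothing$, then every sampled edge of~$M$ lies in a deleted triangle.
  Hence one of these events occurs, namely the one where $\mathcal D$ is the set of deleted triangles that belong to~$\mathcal T$.

  For a fixed family~$\mathcal D$, the event $B_{\mathcal D}$ concerns Step~1 only.
  It requires $3\abs{\mathcal D}$ specific edges to be sampled, and at least $m-3\abs{\mathcal D}$ other specific edges not to be.
  As $1-p\geq\frac12$,
  \[
    \Pr[B_{\mathcal D}]\leq p^{3\abs{\mathcal D}}(1-p)^{m-3\abs{\mathcal D}}\leq(1-p)^m(8p^3)^{\abs{\mathcal D}}.
  \]
  Summing the right-hand side over all subsets $\mathcal D$ of~$\mathcal T$, edge-disjoint or not, gives
  \[
    \Pr[M\cap E(G)=\varnothing]\leq(1-p)^m(1+8p^3)^{\abs{\mathcal T}}\leq\exp(-pm+8p^3mn)\leq\exp(-pm/2),
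  \]
  where the last step uses $8p^2n\leq\frac12$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:alpha-ub}]
  Let $S$ be any set of $s:=(d+1)\,\alpha(H)$ vertices.
  Since $\alpha(H[S])\leq\alpha(H)=s/(d+1)$, Theorem~\ref{thm:turan} shows that $H[S]$ has average degree at least~$d$, hence at least $sd/2$ edges.
  By Lemma~\ref{lem:miss}, $S$ is independent in~$G$ with probability at most $\exp(-psd/4)\leq n^{-2s}$.
  There are at most $n^s$ such sets~$S$, so $\Pr[\alpha(G)\geq s]\leq n^{-s}\leq\frac1n$.
\end{proof}

\section{Wrapping up}\label{sec:wrap}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Decreasing $\varepsilon$ if needed, assume that $\varepsilon\leq\frac12$.
  Let $H$ be an $n$-vertex instance of the problem in Theorem~\ref{thm:zuckerman} with $\delta:=\varepsilon/3$.
  Build~$G$, run the assumed approximation algorithm on it, and accept if the independent set~$I$ that it returns has size at least $n^{\frac12+2\delta}$.

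  If $\alpha(H)\geq n^{1-\delta}$, then we always accept, because Observation~\ref{obs:alpha-lb} gives
  \[
    \abs{I}\geq n^{1-\delta}/n^{\frac12-3\delta}=n^{\frac12+2\delta}.
  \]
  If $\alpha(H)\leq n^\delta$, then by Lemma~\ref{lem:alpha-ub}, with probability at least $1-\frac1n$,
  \[
    \abs{I}\leq\alpha(G)<(d+1)\,n^\delta=\Oh(n^{\frac12+\delta}\log n).
  \]
  In that event we reject, provided that $n$ exceeds a constant depending on~$\varepsilon$.
  Instances of bounded size are solved directly.
  We have thus decided an NP-hard problem in polynomial time with bounded error, so $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{proof}

As in~\cite{Bonnet26}, the approximation algorithm may be randomized, with success probability at least~$\frac23$.
We then check that $I$ is independent in~$G$ before accepting.
The acceptance probability is at least~$\frac23$ in the first case and at most~$\frac1n$ in the second.

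\section{Generalization to \texorpdfstring{$\mathcal F$}{F}-subgraph-free graphs}\label{sec:generalization}

Only the value of~$p$ and the count in Lemma~\ref{lem:miss} need to change.

\begin{proof}[Proof of Theorem~\ref{thm:generalization}]
  Write $\mu:=\mu(\mathcal F)$, and let $v_J$ and $e_J$ be the numbers of vertices and edges of a graph~$J$.
  All ratios in the definition of~$\mu$ are positive, and a shortest cycle of~$K$ has ratio less than~$1$.
  Hence $\mu$ is a rational number in $(0,1)$.
  From each $K\in\mathcal F$, pick an induced subgraph attaining the minimum, and let $\mathcal J$ be the set of these subgraphs.
  Every $J\in\mathcal J$ satisfies $e_J\geq3$ and $v_J-2\leq(1-\mu)(e_J-1)$.

  Set $c:=1/(8\sum_{J\in\mathcal J}e_J)$.
  Given a graph~$H$ on $n\geq2$ vertices, let $p$ be the largest power of~$\frac12$ such that $2p\leq c\,n^{\mu-1}$.
  Then $p\leq\frac12$ and
  \begin{equation}\label{eq:density}
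    n^{v_J-2}(2p)^{e_J-1}\leq c^{e_J-1}\leq c\qquad\text{for every }J\in\mathcal J.
  \end{equation}
  Sample each edge of~$H$ independently with probability~$p$.
  Then, as long as the current graph contains a copy (not necessarily induced) of a member of~$\mathcal J$, pick one and delete all its edges.
  This takes polynomial time, as $\mathcal J$ is fixed.
  The resulting graph~$G$ is an $\mathcal F$-subgraph-free spanning subgraph of~$H$, and in particular $\alpha(G)\geq\alpha(H)$.

  \medskip

  We check that Lemma~\ref{lem:miss} holds for this graph~$G$.
  Let $M$ be a set of $m$ edges of~$H$, and let $\mathcal T$ be the set of copies in~$H$ of members of~$\mathcal J$ that have an edge in~$M$.
  A given edge lies in at most $2e_Jn^{v_J-2}$ copies of~$J$: choose the edge of~$J$ mapped to it, its orientation, and the images of the other vertices.
  So~\eqref{eq:density} yields
  \begin{equation}\label{eq:weight}
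    \sum_{Q\in\mathcal T}(2p)^{e_Q}\leq m\sum_{J\in\mathcal J}2e_Jn^{v_J-2}(2p)^{e_J}\leq4pmc\sum_{J\in\mathcal J}e_J=\frac{pm}{2}.
  \end{equation}
  For each family $\mathcal D\subseteq\mathcal T$ of pairwise edge-disjoint copies, define $B_{\mathcal D}$ as before.
  With $k:=\sum_{Q\in\mathcal D}e_Q$, we have
  \[
    \Pr[B_{\mathcal D}]\leq p^k(1-p)^{m-k}\leq(1-p)^m\prod_{Q\in\mathcal D}(2p)^{e_Q}.
  \]
  The deleted copies are pairwise edge-disjoint, so one of these events occurs whenever $M\cap E(G)=\varnothing$.
  Summing over~$\mathcal D$ and using~\eqref{eq:weight},
  \[
    \Pr[M\cap E(G)=\varnothing]\leq(1-p)^m\prod_{Q\in\mathcal T}\bigl(1+(2p)^{e_Q}\bigr)\leq\exp(-pm/2).
  \]
  The proof of Lemma~\ref{lem:alpha-ub} uses nothing else about~$G$.
  That lemma therefore holds too, now with $d=\lceil8p^{-1}\ln n\rceil=\Oh(n^{1-\mu}\log n)$.

  \medskip

  To conclude, assume without loss of generality that $\varepsilon\leq\mu$, and set $\delta:=\varepsilon/3$.
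  If $\alpha(H)\geq n^{1-\delta}$, an $n^{\mu-\varepsilon}$-approximation algorithm run on~$G$ returns at least $n^{1-\mu+2\delta}$ vertices.
  If $\alpha(H)\leq n^\delta$, then with probability at least $1-\frac1n$ it returns $\Oh(n^{1-\mu+\delta}\log n)$ vertices.
  For large~$n$ this separates the two cases of Theorem~\ref{thm:zuckerman}, so $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{proof}

\paragraph*{AI disclosure.}
The proofs and the text of this note were produced by Claude, an AI model.
Theorems~\ref{thm:main} and~\ref{thm:generalization} and the parameter $\mu(\mathcal F)$ are from~\cite{Bonnet26}; only the simplified proof is claimed here.

\end{document}
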